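\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Calibrated Surfaces and the Exact Moduli\\[.25em] of Fuzzy Funnels}

\vspace{1cm} ABSTRACT
\end{center}

\noindent
We determine non-linear moduli spaces for the generalised Nahm equations which govern semi-infinite D1--branes ending on intersecting D3--branes. For K\"ahler calibrations we classify all solutions with a given pole. When $d$ planes each carry $n\ge2$ D1--branes, a solution determines a complex curve $\Sigma$ of degree $d$ by an explicit formula. Every smooth $\Sigma$ with the right asymptotics occurs, with the D1--branes at arbitrary points of $\R\times\Sigma$. For the associative calibration we find the full spectrum of zero-modes about the block diagonal funnels, and we prove that the deformations allowed by the boundary conditions are unobstructed once the D1--branes are separated. Seven D3--branes give a moduli space of dimension $21n+112$ for $n\ge3$ and $322$ for $n=2$. The special Lagrangian intersection gives $12n+36$ for $n\ge3$. The generic solution in each of these families is irreducible.

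\section{Introduction}

The end of a D1--brane on a D3--brane is a magnetic monopole. In the worldvolume theory of $N$ D1--branes the same configuration is a solution of Nahm's equations with a pole \cite{ded}, near which the D1--branes expand into a fuzzy funnel \cite{core}. For one flat D3--brane the moduli problem is well understood, thanks to the methods of Donaldson \cite{don} and their extension to the half-line \cite{half}. In particular there is exactly one semi-infinite funnel for each set of $N$ points in $\R^3$ (see \cite{GW}).

Constable and Lambert \cite{CL} extended the funnel picture to D3--branes on a calibrated three-surface \cite{HL}. Their BPS condition is the generalised Nahm equation
\begin{equation}\label{nahm0}
\frac{d\Phi^i}{dx^9}=\frac12c_{ijk}[\Phi^j,\Phi^k]\ ,
\end{equation}
where $c$ is the calibrating form. It is a reduction of the self-duality equations of \cite{CDFN}. They found block diagonal solutions, with one ordinary funnel for each flat D3--brane, and studied the linearised equation about them. This led them to conjecture that the solutions of \eqref{nahm0} encode both the monopoles and the moduli of the calibrated surface. They left open the boundary conditions, the lifting of zero-modes to true solutions, the dimension of the moduli space and the recipe for recovering the surface.

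There has since been progress on related problems. Hashimoto, Ouyang and Yamazaki \cite{HOY} used the complexified gauge group of the five-scalar equations to compute moduli spaces for examples of boundaries built from flat branes. The lack of a reconstruction procedure for these equations was stressed in \cite{CHP}. The closest general results are due to He \cite{He}. He showed that the pole-free solutions of the seven-scalar equations on an interval form a smooth manifold, and he extended Donaldson's theorem to the K\"ahler equations on an interval. In his theorem with poles the matrices share a single cyclic vector, which corresponds to one D3--brane at each end. We are not aware of a treatment of the moduli problem for the poles of \cite{CL}, where several non-parallel D3--branes meet at the same value of $x^9$.

In this paper we obtain three results for these poles. The first is a classification of all K\"ahler funnels on the half-line, for any residue and any positions of the D1--branes, coincident or not.

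The second is the reconstruction of the surface. Suppose that there are five scalars, four of them combined into $Z_1,Z_2$, and that $n\ge 2$ D1--branes end on each of the planes $\R\times\C\ell_I\subset\R\times\C^2$, $I=1,\dots,d$. Let $e_I$ be the lowest weight state of the $I$th fuzzy sphere. We will show that in every solution all $nd$ D1--branes lie on $\R\times\Sigma$, where $\Sigma$ is the curve
\begin{equation}\label{curve}
\det\Big[(\ell_{I1}y_2-\ell_{I2}y_1)\delta_{JI}-\lim_{x^9\to0}e_J^\dagger(\ell_{I1}Z_2-\ell_{I2}Z_1)e_I\Big]=0\ .
\end{equation}
When $\Sigma$ is smooth the solution is equivalent to the curve, the positions of the D1--branes and a framed line bundle on $\Sigma$. All such curves and all positions occur. The same holds with seven scalars and curves in $\C^3$. This establishes the K\"ahler case of the conjecture of \cite{CL} at the level of holomorphic data.

The third result concerns the associative and special Lagrangian equations, where there is no complexified gauge symmetry. Here we use the fact that each \emph{pair} of D3--branes is K\"ahler with respect to its own complex structure. This allows us to find all the zero-modes, to prove that there are no obstructions when the D1--branes are separated, and so to compute the exact dimension of the moduli space there.

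The plan is as follows. Section two fixes the equations and boundary conditions. Section three classifies the K\"ahler solutions. In section four we extract the D3--brane geometry from them and give an example in closed form. Section five treats the associative and special Lagrangian moduli, and section six lists what remains open.

\section{Generalised Nahm Equations on a Half-Line}

We write $t=x^9$ and use the Hermitian $N\times N$ matrices $X^i=-i\Phi^i$, so that
\begin{equation}\label{nahm}
{X^i}'=F^i(X)\equiv\frac i2c_{ijk}[X^j,X^k]\ ,
\end{equation}
with $c_{123}=c_{145}=c_{167}=c_{246}=-c_{257}=-c_{347}=-c_{356}=1$. In terms of $H=X^1$ and $Z_a=X^{2a}+iX^{2a+1}$ this reads
\begin{equation}\label{cplx}
H'=-\frac12\sum_a[Z_a,Z_a^\dagger]\ ,\qquad
Z_a'=-[H,Z_a]+\frac i2\varepsilon_{abc}[Z_b^\dagger,Z_c^\dagger]\ .
\end{equation}
The other systems of \cite{CL} are truncations of this associative one. The special Lagrangian equations have $X^7=0$. The K\"ahler equations have $[Z_a,Z_b]=0$ and involve $Z_1,\dots,Z_m$, where $m=2$ or $3$. The case $m=1$ is Nahm's equation. We denote the corresponding spacetime coordinates by $x^1$ and $y_a=x^{2a}+ix^{2a+1}$. The trace norm $(\Tr Y^\dagger Y)^{1/2}$ is written $|Y|$ and the operator norm $\|Y\|$.

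As shown in \cite{CL}, equation \eqref{nahm} implies the equation of motion
\begin{equation}\label{eom}
{X^i}''=\Delta X^i\ ,\qquad \Delta=\sum_j(\ad X^j)^2\ge0\ .
\end{equation}
If $\varphi''=\Delta\varphi$ then $|\varphi|^2$ is convex. Hence a bounded $\varphi$ which tends to zero as $t\to0$ vanishes identically. We call this the maximum principle.

A \emph{residue} is a set of matrices with $F(A)=-A$, so that $A/t$ solves \eqref{nahm}. We define $\M(A)$ to be the set of solutions on $0<t<\infty$ such that, for some $\delta>0$,
\begin{equation}\label{bc}
X^i=\frac{A^i}t+O(t^{-1+\delta})\quad\text{as }t\to0\ ,\qquad X^i=O(1)\quad\text{as }t\to\infty\ .
\end{equation}
We do not divide by the constant gauge transformations which fix $A$. Since $F$ is the gradient of a polynomial, a bounded solution converges to a zero of $F$ as $t\to\infty$ \cite{Loj}. By \eqref{eom} the limiting matrices commute. Their $N$ joint eigenvalues in $\R^7$ are the \emph{positions} of the D1--branes.

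The residues of most interest describe $d$ distinct associative planes $\Pi_I$, with $n_I=2j_I+1\ge2$ D1--branes on each. Choose an orthonormal basis $v_{I1},v_{I2},v_{I3}$ of $\Pi_I$ on which $c=1$, and let $S^{(I)}_k$ be the spin $j_I$ generators of $su(2)$, acting on $V_I$. Then
\begin{equation}\label{res}
A^i=\bigoplus_{I=1}^d\ \sum_{k=1}^3v_{Ik}^i\,S^{(I)}_k\ ,\qquad N=\sum_In_I\ .
\end{equation}

We will need two standard facts about linear equations $\xi'=M(t)\xi$ \cite{ODE}.
\begin{itemize}
\item[(i)] (Levinson) If $M=M_0/t+O(t^{-1+\delta})$ as $t\to0$, with $M_0$ Hermitian, there is a fundamental matrix $(1+O(t^\delta))t^{M_0}$, after decreasing $\delta$ slightly if necessary. If $M\to M_0$ exponentially as $t\to\infty$, there is one of the form $(1+o(1))e^{tM_0}$.
\item[(ii)] (Perron) If $M\to M_0$ as $t\to\infty$, then $\lim t^{-1}\log|\xi|$ exists for every non-zero solution. These rates, with multiplicity, are the real parts of the eigenvalues of $M_0$.
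\end{itemize}

\section{K\"ahler Solutions}

In this section $A$ is any K\"ahler residue, so its complex components satisfy
\begin{equation}\label{kres}
[h,z_a]=z_a\ ,\qquad\sum_a[z_a,z_a^\dagger]=2h\ ,\qquad[z_a,z_b]=0\ .
\end{equation}
We refer to the eigenvalues of $h$ and of $\ad h$ as weights. Let $\Gamma$ be the group of matrices of the form $1+(\text{terms of negative weight})$. Consider pairs $(B,G)$ of the following kind. The $B_a$ are commuting matrices such that $B_a-z_a$ contains only weights less than one. The flag $G$ is a decreasing, left-continuous family of $B$-invariant subspaces $G_\theta\subset\C^N$, $\theta\in\R$, equal to $\C^N$ for $\theta\ll0$ and to zero for $\theta\gg0$. Our first result is the following.

\medskip\noindent
(A) \emph{The K\"ahler solutions in $\M(A)$ are in one-to-one correspondence with the $\Gamma$-orbits of pairs $(B,G)$. The D1--branes at height $x^1=\theta$ have as their coordinates $y_a$ the joint eigenvalues of the $B_a$ on $G_\theta/G_{\theta+0}$.}

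\medskip
The strategy, which is to solve a Dirichlet problem and then use convexity, is Donaldson's \cite{don}. It was adapted to several commuting matrices in \cite{He}. We give the argument in full because we need an arbitrary residue and an infinite end.

We begin by extracting $(B,G)$ from a solution. By (i) the equation $g'=-Hg$ has a solution
\begin{equation}\label{gk}
g=k(t)\,t^{-h}\ ,\qquad k=1+O(t^\delta)\ ,
\end{equation}
which is unique up to right multiplication by $\Gamma$. The matrices $B_a=g^{-1}Z_ag$ are constant and commute. They satisfy the weight condition because $t^{-h}B_at^h=z_a/t+O(t^{-1+\delta})$. Define
\begin{equation}
G_\theta=\{v:\ |g(t)v|\le e^{-\theta t+o(t)}\ \text{as }t\to\infty\}\ .
\end{equation}
This is $B$-invariant since the $Z_a$ are bounded at infinity. The projector onto a joint generalised eigenspace of the $Z_a(t)$ is a fixed polynomial in them. It therefore converges as $t\to\infty$ and its derivative tends to zero. Applying (ii) to $\xi'=-H\xi$ on the image of each projector gives the statement about the positions.

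Now fix $(B,G)$. Choose a basis in which the $B_a$ are upper triangular and each $G_\theta$ is spanned by an initial segment. Let $R$ be the matrix of basis vectors and let $\Theta=\diag(\theta_1\ge\dots\ge\theta_N)$ list their heights.

Any path $K(t)$ of positive matrices can be written as $K=g^\dagger g$ with $H=-g'g^{-1}$ Hermitian, by solving $g'=\frac12gK^{-1}K'$. Then $Z_a=gB_ag^{-1}$ satisfies $Z_a'=-[H,Z_a]$. The remaining equation is the vanishing of
\begin{equation}\label{err}
\E=H'+\frac12\sum_a[Z_a,Z_a^\dagger]
=-\frac12\,g\Big((K^{-1}K')'-\sum_a[B_a,K^{-1}B_a^\dagger K]\Big)g^{-1}\ .
\end{equation}
To compare two paths $K$ and $\tilde K$, put $f=\tilde gg^{-1}$ and write $\hat Yf=\tilde Yf-fY$. Then $f'=-\hat Hf$ and $\hat Z_af=0$, so that
\begin{equation}\label{fpp}
f''=\Big(\hat H^2+\frac12\sum_a\hat Z_a\hat Z_a^\dagger-\hat\E\Big)f\ ,\qquad
{\rm Re}\langle f,f''\rangle\ge|f'|^2-\langle f,\hat\E f\rangle\ .
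\end{equation}
The Cauchy--Schwarz inequality now gives
\begin{equation}\label{logconv}
(\log|f|)''\ge-\|\E\|-\|\tilde\E\|\ .
\end{equation}
The same calculation applies in the $p$th symmetric power of $\C^N$, where the right hand side is multiplied by $p$. Dividing by $p$ and letting $p\to\infty$ replaces $|f|$ by $\|f\|$. Hence the distance $\rho=\max(\log\|f\|,\log\|f^{-1}\|)\ge0$ obeys, as a distribution,
\begin{equation}\label{rho}
\rho''\ge-\|\E\|-\|\tilde\E\|\ .
\end{equation}

Uniqueness follows quickly. For two solutions with the same $(B,G)$ the function $\rho$ is convex, and by \eqref{gk} it tends to zero at $t=0$. As $t\to\infty$ the columns of $gRe^{t\Theta}$ have size $e^{o(t)}$. So does its determinant, because $(\log\det g)'=-\Tr H\to-\Tr\Theta$. Its inverse is therefore bounded by $e^{o(t)}$ too, and likewise for $\tilde g$. Thus $\rho=o(t)$, which forces $\rho=0$. Then $f$ is unitary and $f^{-1}f'=H-f^{-1}\tilde Hf$ is both Hermitian and anti-Hermitian. Hence $f=1$.

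For existence, choose $\delta\in(0,1)$ such that all weights in $B_a-z_a$ are at most $1-\delta$. Take a smooth reference path $K$ which equals $t^{-2h}$ for $t\le1$, and which for $t\ge2$ comes from
\begin{equation}
g=e^{-t\Theta}\diag(t^2,t^4,\dots,t^{2N})\,R^{-1}\ .
\end{equation}
Near zero $\E=O(t^{-2+\delta})$ by \eqref{kres}. Near infinity the $Z_a$ are constant diagonal matrices up to $O(t^{-2})$ and $H'=O(t^{-2})$, so $\E=O(t^{-2})$. The function
\begin{equation}
b(t)=\int_0^\infty\min(s,t)\,\|\E(s)\|\,ds
\end{equation}
therefore satisfies $b''=-\|\E\|$. It is $O(t^\delta)$ at zero and $O(\log t)$ at infinity.

On $[1/T,T]$ we minimise
\begin{equation}
\int dt\,\Tr\Big(\frac12(\tilde K^{-1}\tilde K')^2+\sum_aB_a\tilde K^{-1}B_a^\dagger\tilde K\Big)
\end{equation}
among paths which agree with $K$ at the two ends. The integrand is the kinetic energy on the complete manifold $GL(N,\C)/U(N)$ plus a smooth non-negative function, so a smooth minimiser exists. Its Euler--Lagrange equation is $\tilde\E=0$. By \eqref{rho}, $\rho-b$ is convex, and so $\rho\le b$ for every $T$.

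To bound derivatives, apply \eqref{fpp} to $f$ and to $f^{-1}$. With $\psi=|f|^2+|f^{-1}|^2-2N$ this gives
\begin{equation}\label{psi}
\psi''\ge4|f'|^2+2\Tr\big((f^\dagger f-(f^\dagger f)^{-1})\E\big)\ .
\end{equation}
Integrating against a cut-off function bounds $f'$, and hence $\tilde H$, in $L^2$ on compact intervals. On such intervals $\tilde Z_a=fZ_af^{-1}$ is bounded, and hence so is $\tilde H'$. These bounds are independent of $T$. A subsequence therefore converges to a solution on the whole half-line with $\rho\le b$.

We must check the boundary conditions. Near zero we have $\psi=O(t^{2\delta})$, and the last term in \eqref{psi} is $O(t^{2\delta-2})$. A cut-off supported in $[t/2,4t]$ gives $\int_t^{2t}|f'|^2=O(t^{2\delta-1})$, so $\int_t^{2t}|f'|=O(t^\delta)$. Summing over dyadic intervals shows that $f$ is within $O(t^\delta)$ of a constant unitary matrix. We remove this by a gauge transformation, so that $f=1+O(t^\delta)$. Then $\tilde Z_a=z_a/t+O(t^{-1+\delta})$, and integrating the equation for $\tilde H'$ gives $\tilde H=h/t+O(t^{-1+\delta})$.

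Near infinity the bound $\rho\le b$ shows that $\tilde Z_a$ grows at most like a power of $t$. The derivation of \eqref{logconv} also applies with both paths equal to $\tilde K$ and $f$ replaced by a non-zero $\tilde Z_a$. Thus $\log|\tilde Z_a|$ is convex, and so it must be non-increasing. Since $2|\tilde H|^2-\sum_a|\tilde Z_a|^2$ is conserved by the K\"ahler equations, $\tilde H$ is bounded as well. Finally $|\tilde gv|$ and $|gv|$ differ by at most a power of $t$, so the flag of the solution is $G$. This proves (A).

\section{D3--branes and Calibrated Curves}

We now specialise to $d$ planes $\R\times\C\ell_I$, where the $\ell_I\in\C^m$ are pairwise non-parallel unit vectors, and take all $n_I=n\ge2$. Thus $h=\bigoplus S_3$ and $z_a=\bigoplus\ell_{Ia}S_+$. After a $U(m)$ rotation we may assume that $\ell_{I1}\ne0$ for all $I$. We write $y=y_1$ and $\Lambda_a=\diag(\ell_{Ia}/\ell_{I1})$ for $a\ge2$. The normalised lowest weight states $e_I$ span a copy of $\C^d$, which $\Gamma$ fixes pointwise.

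Let us first solve the algebraic problem posed by (A). We claim that the $\Gamma$-orbits of the $B_a$ correspond exactly to $d\times d$ matrix polynomials
\begin{equation}\label{pencil}
M_a(y)=\Lambda_ay+C_a\quad(a\ge2)\ ,\qquad P(y)=y^n+P_{n-1}y^{n-1}+\dots+P_0\ ,
\end{equation}
such that the $M_a$ commute and preserve the submodule $P\,\C^d[y]$ of $\C^d[y]$.

To see this, define $\pi:\C^d[y]\to\C^N$ by $\pi(y^pe_I)=B_1^pe_I$. Since $B_1^pe_I$ equals $z_1^pe_I$ plus terms of lower weight, $\pi$ is an isomorphism on polynomials of degree less than $n$. Its kernel is therefore $P\,\C^d[y]$ for a unique monic $P$ of degree $n$. All weights of $\ad h$ are integers, so $B_a-z_a$ does not raise weights. Hence
\begin{equation}\label{Cdef}
\big(B_a-(\Lambda_a)_{II}B_1\big)e_I=\sum_Je_J(C_a)_{JI}
\end{equation}
for some matrices $C_a$. As $B_a$ commutes with $B_1$, this says that $B_a\pi=\pi M_a$. In particular $M_a$ preserves $\ker\pi$. The columns of $[M_a,M_b]$ lie in $\ker\pi$ and have degree at most $1<n$, so they vanish.

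Conversely, given \eqref{pencil}, let $y$ and the $M_a$ act on $\C^d[y]/P\,\C^d[y]$, and identify $y^pe_I$ with $z_1^pe_I$ for $p<n$. This produces commuting $B_a$ with the right weights. If we started from some $B_a$, the identification differs from $\pi$ by an element of $\Gamma$. Since $P$ and $C_a$ are $\Gamma$-invariant, the claim follows.

For $d=m=1$ the only data are a monic polynomial and a flag. A root of multiplicity $p$ contributes the module $\C[y]/y^p$. Its submodules form a chain, so a flag on it is just a set of $p$ heights. We recover the known result that there is one ordinary funnel for every $n$ points in $\R^3$.

In general we define
\begin{equation}\label{Sigma}
\Sigma=\{(y,y_2,\dots,y_m):\ (y_2,\dots,y_m)\text{ is a joint eigenvalue of the }M_a(y)\}\ .
\end{equation}
This is a curve of degree $d$ with one end in each direction $\ell_I$. Thus $\R\times\Sigma$ is a calibrated three-surface with the same asymptotic directions as the D3--branes. Since $\C^N$ is a quotient of the module $\C^d[y]$, every joint eigenvalue of the $B_a$ lies on $\Sigma$. By (A), all the D1--branes lie on $\R\times\Sigma$.

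The curve can be read off directly from the fields. Because the weights are integers, the construction of section three gives \eqref{bc} and \eqref{gk} with $\delta=3/4$. Equation \eqref{Cdef} becomes $(Z_a-(\Lambda_a)_{II}Z_1)ke_I=kC_ae_I$. Moreover $e_J^\dagger z_a=0$, so that $e_J^\dagger Z_a(k-1)=O(t^{2\delta-1})\to0$. We conclude that
\begin{equation}\label{Clim}
(C_a)_{JI}=\lim_{t\to0}e_J^\dagger\big(Z_a-(\Lambda_a)_{II}Z_1\big)e_I\ .
\end{equation}
For $m=2$ the curve is $\det(y_2-M_2(y))=0$. Multiplying the $I$th column by $\ell_{I1}$ gives \eqref{curve}, which is covariant under $U(2)$ and so holds in any frame.

We can now state our second result. Let $\bar\Sigma\subset\mathbb{P}^m$ be any smooth connected curve of degree $d$ which meets the hyperplane at infinity in the $d$ points $[\ell_I]$, and let $\gamma$ be its genus. A framing of a line bundle $\mathcal L$ on $\bar\Sigma$ is a non-zero vector in each of the $d$ fibres at infinity.

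\medskip\noindent
(B) \emph{The K\"ahler solutions whose curve \eqref{Sigma} is the affine part $\Sigma$ of $\bar\Sigma$ are in one-to-one correspondence with the following data: $N$ unordered points of $\R\times\Sigma$, not necessarily distinct, and an isomorphism class of framed line bundles $\mathcal L$ of degree $\gamma+d-1$ such that}
\begin{equation}\label{theta}
H^0\big(\mathcal L(-1)\big)=0\ ,\qquad H^0\big(\mathcal L(n-1)\otimes\mathcal O(-D)\big)=0\ .
\end{equation}
\emph{The points are the positions of the D1--branes and the divisor $D$ is their projection to $\Sigma$. Every such curve and every set of $N$ points occurs.}

\medskip
The first step is the classical correspondence between matrix polynomials and line bundles \cite{Bea}. For large $y$ the joint spectrum of the $M_a$ is simple, so any polynomial vanishing on $\Sigma$ annihilates $\C^d[y]$. Hence $\C^d[y]$ is a torsion-free module of rank one on the smooth curve $\Sigma$, that is, a line bundle. The eigenlines of $M_a/y$ extend it to a bundle $\mathcal L$ on $\bar\Sigma$, framed by the $e_I$, whose direct image under $y:\bar\Sigma\to\mathbb P^1$ is trivial.

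This direct image is trivial precisely when $\mathcal L(-1)$ has no cohomology. By Riemann--Roch that is the stated degree together with the first condition in \eqref{theta}. Conversely, for such an $\mathcal L$ a framing gives a basis of $H^0(\mathcal L)$. The functions $y_a$ have at most simple poles at infinity, so in this basis they act by matrices of the form \eqref{pencil}.

The submodules of $\C^d[y]$ of codimension $N$ consist of the sections vanishing on an effective divisor $D\subset\Sigma$ of degree $N$. Such a submodule is generated by a monic $P$ of degree $n$ if and only if it contains no non-zero polynomial of lower degree. Those polynomials form $H^0(\mathcal L(n-1))$, so this is the second condition in \eqref{theta}. As in the case $d=1$, a flag on the quotient assigns $p$ heights to each point of $D$ of multiplicity $p$. Finally, both bundles in \eqref{theta} have degree $\gamma-1$. For any $D$ each condition therefore removes only a translate of the theta divisor, which is empty if $\gamma=0$. This proves (B).

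These are the data that one expects on the D3--brane. As $x^1$ passes a Dirac monopole on $\R\times\Sigma$, the holomorphic line bundle on $\Sigma$ is modified at the corresponding point \cite{KW}. Passing all of them turns $\mathcal L$ into $\mathcal L\otimes\mathcal O(-D)$. After dividing by the residual gauge group $U(1)^d$, the framed bundle depends on $2\gamma+d-1=b_1(\Sigma)$ real parameters, which is the number of Wilson lines on $\R\times\Sigma$.

The simplest smooth example can be written in closed form. Let $r>0$ and $\tau=\tanh rt$, and take
\begin{equation}\label{example}
H=\frac{r}{\sinh2rt}\diag(1,-1,-1,1)\ ,\qquad
Z_1=r\begin{pmatrix}0&0&0&1\\ \tau&0&0&0\\ 0&1&0&0\\ 0&0&\tau^{-1}&0\end{pmatrix},\qquad
Z_2=r^2Z_1^{-1}\ .
\end{equation}
The equations for the $Z_a$ reduce to $\tau'/\tau=2r/\sinh2rt$. The equation for $H$ reduces to $(r/\sinh2rt)'=\frac12r^2(\tau^2-\tau^{-2})$. Both are identities. The pole is that of two orthogonal D3--branes with $n=2$, and $e_1,e_2$ are the third and second basis vectors. Formula \eqref{curve} gives $y_1y_2=r^2$. Thus the two D3--branes have merged into a smooth hyperbola, with the D1--branes at $y_1^4=r^4$. As $r\to0$ we return to the block diagonal solution of \cite{CL}.

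\section{Moduli}

We now drop the K\"ahler constraint and consider the full equation \eqref{nahm} with the residue \eqref{res}. We assume only that any two of the planes meet in a line, as they do in all the intersections of \cite{CL}. Let $\nu_{IJ}$ be the number of eigenvalues less than $2$ of $\Delta_A=\sum_i(\ad A^i)^2$ acting on ${\rm Hom}(V_J,V_I)$. Put $\epsilon_{IJ}=1$ if $|n_I-n_J|\le1$ and $\epsilon_{IJ}=0$ otherwise.

Choose $n_I$ distinct points on each $\Pi_I$, none of them lying on another plane. By section four there is a block diagonal solution $X_0\in\M(A)$ with these positions. We fix a small $\delta$ and call two solutions close if their difference is uniformly small compared with $\max(1,t^{-1+\delta})$. Our third result is the following.

\medskip\noindent
(C) \emph{Near $X_0$ the space $\M(A)$ is a smooth manifold of dimension}
\begin{equation}\label{dim}
3N+4d+4\sum_{I<J}(\epsilon_{IJ}+\nu_{IJ})\ .
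\end{equation}
\emph{Every linearised solution about $X_0$ which respects the boundary conditions is tangent to a family of exact solutions. If the $n_I$ are equal, the generic solution near $X_0$ is irreducible.}

\medskip
The linearised equation is $\varphi'=L\varphi$, where $(L\varphi)^i=ic_{ijk}[X^j,\varphi^k]$ is a symmetric operator. About a block diagonal solution it acts separately on each block $W={\rm Hom}(V_J,V_I)$. The group $G_2$ is transitive on unit vectors with stabiliser $SU(3)$. For a given block we may therefore take the common line of the two planes to be the $x^1$ axis and arrange that $Z_3=0$ on $V_I\oplus V_J$. The background on these two blocks is then K\"ahler.

Let a hat denote the adjoint action on $W$. We introduce the Koszul complex $W\to W^2\to W$ with maps
\begin{equation}
Q_0\zeta=(\hat Z_1\zeta,\hat Z_2\zeta)\ ,\qquad Q_1u=\hat Z_1u_2-\hat Z_2u_1\ .
\end{equation}
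The K\"ahler equations give
\begin{equation}\label{Qid}
\begin{gathered}
Q_1Q_0=0\ ,\qquad Q_p'=-[\hat H,Q_p]\ ,\\
2\hat H'=Q_0^\dagger Q_0-Q_1Q_1^\dagger\ ,\qquad
\Delta=\hat H^2+\tfrac12(Q_0^\dagger Q_0+Q_1Q_1^\dagger)\ .
\end{gathered}
\end{equation}
Write $\varphi^\pm_a=\varphi^{2a}\pm i\varphi^{2a+1}$ and collect the seven components of the block as
\begin{equation}
\eta=\varphi^1,\quad u=(\varphi_1^+,\varphi_2^+),\quad\alpha=-i\varphi_3^-,\quad w=(\varphi_2^-,-\varphi_1^-),\quad\beta=-i\varphi_3^+\ .
\end{equation}
Linearising \eqref{cplx} and its Hermitian conjugate, we find
\begin{equation}\label{L}
L\begin{pmatrix}\eta\\u\\\alpha\\w\\\beta\end{pmatrix}=
\begin{pmatrix}\frac12(Q_0^\dagger u+Q_1w)\\
-\hat Hu+Q_0\eta+Q_1^\dagger\alpha\\
\hat H\alpha+Q_1u\\
\hat Hw+Q_1^\dagger\eta+Q_0\beta\\
-\hat H\beta+Q_0^\dagger w\end{pmatrix}.
\end{equation}

We first evaluate \eqref{L} on the residue and call the result $L_A$. Its eigenvalues $\lambda$ are the exponents of the zero-modes $t^\lambda$ about $A/t$. Here $Q_0$ and $Q_1$ raise the weight by one, and $\Delta_A$ commutes with $\hat h$. Let $f\in W$ have weight $\mu$ and satisfy $\Delta_Af=s(s+1)f$ with $s>0$. From \eqref{kres} we have $Q_0^\dagger Q_0f=q_0f$ and $Q_1Q_1^\dagger f=q_1f$, where
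\begin{equation}
q_0=(s-\mu)(s+\mu+1)\ ,\qquad q_1=(s+\mu)(s-\mu+1)\ .
\end{equation}
The operator $L_A$ preserves the span of each of the three sets $\{\eta=f,\ u=Q_0f,\ w=Q_1^\dagger f\}$, $\{\alpha=f,\ u=Q_1^\dagger f\}$ and $\{\beta=f,\ w=Q_0f\}$. It acts on them by
\begin{equation}\label{mats}
\begin{pmatrix}0&q_0/2&q_1/2\\1&-\mu-1&0\\1&0&\mu-1\end{pmatrix},\qquad
\begin{pmatrix}\mu&q_1\\1&1-\mu\end{pmatrix},\qquad
\begin{pmatrix}-\mu&q_0\\1&1+\mu\end{pmatrix}.
\end{equation}
The first has characteristic polynomial $(\lambda+1)(\lambda-s)(\lambda+s+1)$, and the other two have $(\lambda+s)(\lambda-s-1)$. Each $f$ therefore contributes the exponents
\begin{equation}\label{seven}
-1\ ,\quad s\ ,\quad-s-1\ ,\quad s+1\ ,\quad s+1\ ,\quad-s\ ,\quad-s\ .
\end{equation}

There are two corrections. If $\mu=\pm s$ then $Q_0f$ or $Q_1^\dagger f$ vanishes, and \eqref{mats} shows that one exponent $s+1$ and one exponent $-s-1$ are lost. Also $W^2={\rm im}\,Q_0\oplus{\rm im}\,Q_1^\dagger\oplus\mathcal H$, where $\mathcal H=\ker Q_0^\dagger\cap\ker Q_1$. An element of $\mathcal H$ of weight $\mu$ can be used for $u$ or for $w$, and so adds the exponents $-\mu$ and $\mu$. This accounts for the whole spectrum.

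\subsection{$\R^3$}

On a diagonal block we may take $z_1=S_+$ and $z_2=0$. The space $W$ splits into spins $l=0,\dots,n-1$. Spin zero gives seven constant modes. For $l\ge1$ there are $2l+1$ states with $s=l$, two of which have $\mu=\pm s$, and $\mathcal H$ has weights $\pm l$. Separating the directions tangent and normal to the plane, the exponents and their real multiplicities are
\begin{equation}\label{diagspec}
\begin{array}{llll}
\text{tangent:}&l\ \ (2l+3)\ ,&-1\ \ (2l+1)\ ,&-l-1\ \ (2l-1)\ ,\\[2pt]
\text{normal:}&l+1\ \ (4l)\ ,&-l\ \ (4l+4)\ .&
\end{array}
\end{equation}
The tangent exponents are the familiar ones for a Nahm pole (compare \cite{MW}). The number of modes with $\lambda>-1$ is $7+\sum_{l=1}^{n-1}(6l+3)=3n^2+4$. Of these, $4+2n(n-1)$ are normal.

\subsection{Two Planes}

On an off-diagonal block, with spins $j$ and $\tilde\jmath$, we have $\hat z_af=\ell_aS_+f-\tilde\ell_af\tilde S_+$, where $\ell$ and $\tilde\ell$ are linearly independent. The two blocks of $A$ are irreducible and inequivalent, so $s>0$. After a linear change of basis in $\C^2$ the Koszul complex is the tensor product of the two maps $f\mapsto S_+f$ and $f\mapsto f\tilde S_+$. Each has a one-dimensional kernel and cokernel.

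By the K\"unneth formula, $\ker Q_0$ is spanned by $|j\rangle\langle-\tilde\jmath|$, which has weight $j+\tilde\jmath$. Similarly $\ker Q_1^\dagger$ is one-dimensional, and $\mathcal H$ is two-dimensional with weights $\pm(j-\tilde\jmath)$. The spectrum is thus the union of the lists \eqref{seven}, with two copies of $\pm(j+\tilde\jmath+1)$ removed and two copies of $\pm(j-\tilde\jmath)$ added.

The list \eqref{seven} has three entries greater than $-1$ if $s\ge1$, and five if $s<1$. The corrections remove two such entries and add $2+2\epsilon_{IJ}$. These modes are complex, so the number of real modes with $\lambda>-1$ is
\begin{equation}\label{offcount}
6n_In_J+4(\epsilon_{IJ}+\nu_{IJ})\ .
\end{equation}

When $\ell$ and $\tilde\ell$ are orthogonal, the eigenvectors of $\Delta_A$ are the matrices $|p\rangle\langle q|$ built from weight states, with
\begin{equation}\label{lap}
s(s+1)=j(j+1)+\tilde\jmath(\tilde\jmath+1)-2pq\ .
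\end{equation}
For equal spins the least value is $n-1$. Hence $\nu_{IJ}=0$ for $n\ge3$. For $n=2$ the values are $1,1,2,2$ and $\nu_{IJ}=2$.

\subsection{Absence of Obstructions}

We now describe $\M(A)$ as an intersection of two manifolds in the $7N^2$-dimensional space of initial data at $t=1$. The variable $Y=tX$ obeys the autonomous equation $dY/d\log t=Y+F(Y)$. This has a fixed point at $A$ with linearisation $1+L_A$. The solutions with the pole \eqref{bc} are those which approach $A$ exponentially as $\log t\to-\infty$. They form the strong unstable manifold $\mathcal U$ \cite{HPS}, whose tangent vectors are the linearised solutions of order $t^{-1+\delta}$. By the counts above,
\begin{equation}
\dim\mathcal U=3N^2+4d+4\sum_{I<J}(\epsilon_{IJ}+\nu_{IJ})\ .
\end{equation}

At infinity $X_0$ tends to commuting matrices with distinct joint eigenvalues $x_p\in\R^7$. There $L$ acts on the $(p,q)$ matrix element by $\varphi\mapsto i(x_p-x_q)\times\varphi$. For $p\neq q$ this has the eigenvalue $0$ once and each of $\pm|x_p-x_q|$ three times. The kernel of $L$ thus has dimension $7N+N(N-1)$, equal to that of the manifold of commuting matrices. This manifold of fixed points is therefore normally hyperbolic. The solutions which remain near it converge exponentially and form its stable manifold $\mathcal S$ \cite{HPS}. The codimension of $\mathcal S$ is $3N(N-1)$ and its tangent vectors are the linearised solutions bounded at infinity.

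Near $X_0$ we have $\M(A)=\mathcal U\cap\mathcal S$. Smoothness, the dimension \eqref{dim} and the lifting of linearised solutions will all follow if this intersection is transverse.

A vector orthogonal to both tangent spaces extends to a solution of $\chi'=-L\chi$, whose inner product with any linearised solution is constant. By (i), $\chi$ decays exponentially at infinity, while at the pole it involves only the powers $t^{-\lambda}$ with $\lambda\le-1$. Thus
\begin{equation}\label{chi}
\chi'=-L\chi\ ,\qquad\chi=O(t)\ \text{ as }t\to0\ ,\qquad\chi\to0\ \text{ as }t\to\infty\ .
\end{equation}
We must show that $\chi=0$, and we can do so block by block. Denote the components of $\chi$ again by $(\eta,u,\alpha,w,\beta)$. From \eqref{Qid} and \eqref{L},
\begin{equation}
(Q_0^\dagger u)'=\hat HQ_0^\dagger u-Q_0^\dagger Q_0\eta\ ,\qquad
(Q_1w)'=-\hat HQ_1w-Q_1Q_1^\dagger\eta\ .
\end{equation}
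Together with $\eta'=-\frac12(Q_0^\dagger u+Q_1w)$, these show that $2\hat H\eta+Q_0^\dagger u-Q_1w$ is constant. It vanishes at infinity and hence everywhere. Differentiating $\eta'$ once more then gives $\eta''=\Delta\eta$. By the maximum principle,
\begin{equation}\label{etazero}
\eta=0\ ,\qquad Q_0^\dagger u=0\ ,\qquad Q_1w=0\ .
\end{equation}

On a diagonal block the tangent and normal components decouple. Any line in the plane can serve as the $x^1$ axis, so \eqref{etazero} removes the tangent part of $\chi$. For the normal part we count dimensions. In these $4n^2$ directions $T\mathcal U$ has dimension $4+2n(n-1)$ and $T\mathcal S$ has codimension $2n(n-1)$. It is enough to show that their intersection has dimension four. Linearising \eqref{eom} in a normal direction gives $\varphi''=\Delta\varphi$. By \eqref{diagspec} the traceless part of a normal vector in $T\mathcal U$ tends to zero at the pole, so it vanishes if it is bounded. Only the four translations remain, as required.

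On an off-diagonal block we have $\hat Z_a\zeta=\ell_aZ\zeta-\tilde\ell_a\zeta\tilde Z$, where $Z$ and $\tilde Z$ are the complex fields of the two component funnels. Their eigenvalues are constant in $t$, and are non-zero because no D1--brane lies on the common line. The Koszul complex is therefore exact, and $w=Q_0\zeta$ for a unique $\zeta(t)$. The equations for $w'$ and $\beta'$ become
\begin{equation}\label{zeta}
\zeta'+\hat H\zeta=-\beta\ ,\qquad\zeta''=\Delta\zeta\ .
\end{equation}
Since $\ell$ and $\tilde\ell$ are independent, we also have
\begin{equation}\label{Zzeta}
|Z\zeta|+|\zeta\tilde Z|\le{\rm const}\cdot|w|\ .
\end{equation}
In particular $\zeta\to0$ at infinity.

Suppose that $\zeta\ne0$. The convex function $|\zeta|^2$ is then non-increasing, and so bounded away from zero near the pole. By \eqref{chi} and \eqref{Zzeta}, both $S_+\zeta/|\zeta|$ and $\zeta\tilde S_+/|\zeta|$ tend to zero there. Hence $\zeta/|\zeta|$ approaches the line spanned by $|j\rangle\langle-\tilde\jmath|$. The first equation in \eqref{zeta} now gives $t(\log|\zeta|)'\to-(j+\tilde\jmath)$, that is
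\begin{equation}\label{big}
|\zeta|=t^{-(j+\tilde\jmath)+o(1)}\ .
\end{equation}
On the other hand $\det Z$ and $\det\tilde Z$ are non-zero constants, so Cramer's rule gives $Z^{-1}=O(t^{-2j})$ and $\tilde Z^{-1}=O(t^{-2\tilde\jmath})$. Then \eqref{Zzeta} implies
\begin{equation}
|\zeta|=O\big(t^{1-2\min(j,\tilde\jmath)}\big)\ ,
\end{equation}
which contradicts \eqref{big}. Therefore $\zeta=0$ and $w=\beta=0$. Up to signs and ordering, $u$ and $\alpha$ are the Hermitian conjugates of $w$ and $\beta$ for the transposed block, so they vanish too. This proves transversality.

Lastly, a matrix which commutes with a solution also commutes with $A$, and so is a scalar on each $V_I$. The solution is thus irreducible if all of its off-diagonal blocks are non-zero. The tangent space at $X_0$ contains $4(\epsilon_{IJ}+\nu_{IJ})$ directions in the block $IJ$, and this number is positive when $n_I=n_J$. The solutions for which that block vanishes then lie in a submanifold of positive codimension. This completes the proof of (C).

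\subsection{Associative and Special Lagrangian}

The associative intersection of \cite{CL} consists of seven coordinate planes with $n_I=n$. All $21$ pairs have orthogonal $\ell$ and $\tilde\ell$, so \eqref{dim} and \eqref{lap} give, near $X_0$,
\begin{equation}\label{G2dim}
\dim\M=21n+112\quad(n\ge3)\ ,\qquad\dim\M=322\quad(n=2)\ .
\end{equation}
The term $21n=3N$ counts the positions of the D1--branes. The number $112=28+84$ is exactly the number of transverse displacements and hypermultiplet scalars found in \cite{CL} by counting open strings between the D3--branes. The angles which are also counted there would change the residue, and so are frozen by \eqref{bc}. The residual gauge group acts through $U(1)^6$, freely on irreducible solutions, and dividing by it lowers \eqref{G2dim} by six.

The example analysed in \cite{CL} is $n=2$, $N=14$. With $\sigma=(\sqrt5-1)/2$, sections 5.1 and 5.2 resolve its $1372$ zero-modes as follows:
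\begin{equation}
\begin{array}{c|ccccccccc}
\lambda&-2&-1-\sigma&-1&-\sigma&0&\sigma&1&1+\sigma&2\\\hline
\text{multiplicity}&7&84&413&168&217&84&119&168&112
\end{array}
\end{equation}
There are $868$ modes which preserve the pole. Boundedness at infinity imposes $546$ independent conditions near $X_0$, leaving $322$. The excess over $21n+112$ is due to the $168$ modes $t^{-\sigma}$, which have no counterpart for $n\ge3$.

The special Lagrangian intersection uses the four planes $123$, $145$, $246$ and $356$. For $n\ge3$, (C) gives $12n+40$ associative moduli, and we must still impose $X^7=0$. In this case every exponent greater than $-1$ is either zero or at least one. On $\mathcal U$ the difference $\varphi=X-A/t$ is then $O(t^{-1/4})$, and it depends smoothly on the solution in this weighted norm. It obeys $\varphi'=L_A\varphi/t+F(\varphi)$ with $F(\varphi)=O(t^{-1/2})$. Integrating in each eigenspace of $L_A$ shows that $\varphi$ has a limit $\varphi(0)\in\ker L_A$, which again depends smoothly on the solution.

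The off-diagonal elements of $\ker L_A$ come from $\mathcal H$. They lie in the span of the two planes concerned and so have no $x^7$ component. Hence $X^7(0)$ is a real scalar on each of the four blocks. Translating the blocks of $X_0$ along $x^7$ shows that these four functions have independent differentials. By the maximum principle they vanish if and only if $X^7\equiv0$. The special Lagrangian solutions near $X_0$ therefore form a smooth manifold with
\begin{equation}
\dim\M_{\rm SLag}=12n+36\qquad(n\ge3)\ .
\end{equation}
All the off-diagonal tangent directions survive, so the generic solution is again irreducible.

\section{Summary and Comments}

We have shown that the block diagonal funnels of \cite{CL} can be deformed to exact irreducible solutions for the K\"ahler, special Lagrangian and associative calibrations. In the K\"ahler case the description is global: the calibrated surface is given by \eqref{Sigma} and \eqref{Clim}, and for a smooth curve the other moduli are a framed line bundle and $N$ points on the surface. In the remaining cases we found the exact dimension near solutions with separated D1--branes. It is worth noting that the shape of the D3--branes appears in the constant term at the pole. The decaying modes with $\lambda\le-1$, which were the natural candidates in \cite{CL}, alter the pole itself.

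Several parts of the conjecture of \cite{CL} remain open. In the K\"ahler case we obtained the holomorphic data of the monopole, but not an integral formula for its gauge field. Our associative and special Lagrangian results are local in the moduli space. They do not exclude other components, or singularities when D1--branes reach an intersection, and they do not produce the calibrated surface itself. An analogue of \eqref{curve} for these cases would be very interesting, as would an interpretation of the extra moduli at $n=2$.

Finally, all our statements concern the equations \eqref{nahm0}, which come from the Yang--Mills approximation. We have not studied how Born--Infeld corrections affect these solutions near the pole.

\end{document}
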